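# Geometric ergodicity of singular Langevin dynamics from a virial inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog and Mattingly proved geometric ergodicity of Langevin dynamics for repulsive singular potentials with $|\nabla^2U|=o(|\nabla U|^2)$. We replace this hypothesis, and its later relaxations, by a first-order virial inequality. It involves no second derivatives of $U$ and allows $U$ to be unbounded below. As an application, confined particles in $\mathbb R^d$, $d\ge2$, with logarithmic couplings of arbitrary signs never collide and are geometrically ergodic at every temperature at which the Gibbs measure exists. For the original class of potentials we obtain the exact weights $e^{bH}$, the endpoint exponent $b=1/T$, and a rate of order $\min(\gamma,\gamma^{-1})$ independent of $b$.

## 1. Introduction

Let $O\subset\mathbb R^n$ be open and connected, let $\gamma,T>0$, and let $U\in C^\infty(O)$ satisfy $\int_Oe^{-U/T}<\infty$. On $X=O\times\mathbb R^n$ consider
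$$dq=p\,dt,\qquad dp=-(\gamma p+\nabla U(q))\,dt+\sqrt{2\gamma T}\,dB .$$
Put $H=|p|^2/2+U$. Let $\mu\propto e^{-H/T}$ be the Gibbs probability measure, $\nu$ its $q$-marginal, and $P_t$ the semigroup of the process killed at explosion. Call $U$ *proper* if every set $\{U\le E\}$ is a compact subset of $O$.

For a weight $W$, let $\rho_W(\pi,\pi')=\sup_{|\phi|\le1+W}|\pi\phi-\pi'\phi|$. We study the estimate
$$\rho_W(\pi P_t,\mu)\le Ce^{-\eta t}\rho_W(\pi,\mu)\quad\text{for all }t\ge0\text{ and all probabilities }\pi\text{ with }\pi W<\infty. \tag{1}$$

### Previous results

- Herzog and Mattingly [HM] call a proper $U$ *admissible* if $|\nabla U|\to\infty$ and $|\nabla^2U|/|\nabla U|^2\to0$ as $U\to\infty$. For $0<b<1/T$ they prove (1) with some $\eta>0$ and some $W=e^{bH(1+o(1))}$.
- Lu and Mattingly [LM] prove the same for repulsive Coulomb gases, including the planar one, which is not admissible. See [DNT] for extensions to multiplicative noise.
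- Baudoin, Gordina and Herzog [BGH] prove weighted $H^1$ decay for proper $U$ with $\|\nabla^2U\|\le|\nabla U|^2/(16nT)+C$ and power-type bounds on $|\nabla U|$. Here $\|\cdot\|$ is the operator norm.
- Camrud, Herzog, Stoltz and Gordina [CHSG] prove $L^2(\mu)$ decay at a rate of order $\min(\gamma,\gamma^{-1})$. They assume that $U$ is proper, that $\nu$ satisfies a Poincaré inequality, and that $|\nabla^2U|\le\varepsilon|\nabla U|^2+C_\varepsilon$ for every $\varepsilon>0$. The 2026 generalization by Chen, Grothaus and Pfohl [CGP] keeps these three hypotheses.

### New results

For a vector field $G$ and a symmetric matrix $S$, write $\nabla G\le S$ if $\xi\cdot(\nabla G)\xi\le\xi\cdot S\xi$ for all $\xi$. We use three conditions.

**(F) No flux.** For each $E\in\mathbb R$ there are $\zeta_k\in C_c^\infty(O;[0,1])$ with $\zeta_k\to1$ pointwise and $\int(E-U)_+^{(n+1)/2}|\nabla\zeta_k|\,dq\to0$.

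**(V) Virial inequality.** There are a bounded $C^1$ vector field $G$, a bounded measurable symmetric matrix field $S$ with $\nabla G\le S$, a compact set $K\subset O$ and $c>0$ such that
$$G\cdot\nabla U-T\operatorname{tr}S\ge c\quad\text{on }O\setminus K.$$

**(V+) Strong virial inequality.** For each $M$ there is a smooth $G$ with $|G|\le1$ and $\nabla G\le\mathrm{Id}$ on $O$, and with $G\cdot\nabla U\ge M$ outside a compact subset of $O$.

Condition (F) is automatic for proper $U$, and (V+) implies (V).

For $x=(q,p)$, let $\Gamma(x)$ be the infimum of those $\Gamma\ge1+|p|$ for which $\overline B(q,1/\Gamma)\subset O$ and $|\nabla U|\le\Gamma$ on this ball.

**Theorem 1.** *Assume (F) and (V). The process does not explode from any starting point, and $\mu$ is its unique invariant probability measure. There is $c_0=c_0(U,T)>0$ such that the following hold for every $\gamma>0$, with $\lambda=c_0\min(\gamma,\gamma^{-1})$.*

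*(a) $\|P_t\phi-\mu\phi\|_{L^2(\mu)}\le2e^{-\lambda t}\|\phi-\mu\phi\|_{L^2(\mu)}$.*

*(b) For each $b\in(0,1/T)$, estimate (1) holds with $\eta=\lambda\min(bT,1-bT)$ and a smooth $W\in L^1(\mu)$ satisfying*
$$1+e^{bH}\le W\le C_{b'}\,\Gamma^{4n}\,(1+e^{b'H})\qquad\text{for every }b'>b.$$

*(c) Suppose that $U$ is proper and (V+) holds. Then (1) holds with $\eta=\lambda$ and $W=e^{bH}$ for every $b\in(0,1/T)$. It also holds with $\eta=\lambda$ and a $\mu$-integrable weight $W=e^{(1+o(1))H/T}$.*

The constants $C,C_{b'}$ and the weights may depend on $\gamma$. No exponent $b>1/T$ is possible in general, since the weight must be $\mu$-integrable.

Next let $n=Nd$ with $N\ge2$, and consider
$$U(q)=\sum_iV(q_i)+\sum_{i<j}\Phi_{ij}(q_i-q_j).$$
For $d\ge2$, $O$ is the set of configurations without collisions. For $d=1$, take $O=\{q_1<\dots<q_N\}$ and assume in addition that each $\Phi_{ij}\to+\infty$ at $0$.

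**Theorem 2.** *Let $V\in C^\infty(\mathbb R^d)$ satisfy $x\cdot\nabla V\ge c_V(|x|+|\nabla V|)-C$ with $c_V>0$. Let $\Phi_{ij}\in C^\infty(\mathbb R^d\setminus\{0\})$ satisfy $\nabla\Phi_{ij}\to0$ at infinity. Suppose that the numbers*
$$a_{ij}=\liminf_{x\to0}\,\bigl(-x\cdot\nabla\Phi_{ij}(x)\bigr)\in(-\infty,+\infty]$$
*satisfy*
$$\sum_{i<j,\ i,j\in I}a_{ij}+Td(|I|-1)>0\qquad\text{for all }I\subset\{1,\dots,N\},\ |I|\ge2. \tag{2}$$
*Then $e^{-U/T}$ is integrable, and (F) and (V) hold. If moreover all $a_{ij}>0$ and $x\cdot\nabla V/|x|\to\infty$, then $U$ is proper and (V+) holds.*

*For $d\ge2$ and $\Phi_{ij}=-a_{ij}\log|x|$, condition (2) is equivalent to integrability of $e^{-U/T}$.*

The interactions need not be radial, and their derivatives need no upper bounds near $0$. Theorem 2 covers Lennard-Jones, Riesz and Coulomb repulsion, and weaker singularities such as $\log\log(e+1/|x|)$. It also covers two attractive planar models, each on the whole range where its Gibbs measure exists:

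- the two-component plasma, $\Phi_{ij}=-z_iz_j\log|x|$ with $z_i=\pm1$ and both signs present, for $T>1/2$;
- Newtonian gravity, $\Phi_{ij}=\log|x|$, for $T>N/4$.

The cited results require $U$ to be bounded below, and I know of no earlier proof of geometric ergodicity for these two kinetic models. The integrability threshold for planar log gases is known; see [AS].

The next result shows that, for smooth potentials, (V) follows from each of the sets of Hessian hypotheses listed above.

**Theorem 3.** *(i) Admissible potentials satisfy (V+).*

*(ii) Let $U$ be proper, with $\|\nabla^2U\|\le\kappa|\nabla U|^2/T+C$ for some $\kappa<1/n$. Then (V), exponential decay in $L^2(\mu)$, and the Poincaré inequality for $\nu$ on $C_c^\infty(O)$ are equivalent.*

The potentials of [BGH] satisfy the Poincaré inequality, so part (ii) covers them and those of [CHSG]. The smooth potentials of [LM] satisfy (V+) by Theorem 2.

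Section 7 shows that (V) is necessary apart from the regularity of $G$, that this regularity cannot simply be dropped, and that the order of $\lambda$ in (a) is optimal. The constant $c_0$ is not explicit, and no uniformity in $N$ is claimed.

**Sources of the method.** Correctors $p\cdot G(q)$ in Lyapunov functions appear in [Wu, HM, LM]. Modified $L^2$ norms come from [DMS] and are combined with Lyapunov weights in [CHSG]. Here a *bounded* function of $p\cdot G$ is used as a multiplier, so that only its Gaussian average matters and elliptic estimates are needed only on a compact set. The hierarchy of cluster scales in Section 5 is in the spirit of Graf's vector field [Gr].

**Conventions.** The substitution $(t,p,U,\gamma)\mapsto(\sqrt T\,t,\,p/\sqrt T,\,U/T,\,\gamma/\sqrt T)$ reduces everything to $T=1$, which we assume from now on. The generator is
$$L=A+\gamma(\Delta_p-p\cdot\nabla_p),\qquad A=p\cdot\nabla_q-\nabla U\cdot\nabla_p .$$
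Unmarked norms and inner products of functions are those of $L^2(\mu)$. We write $\Pi$ for Gaussian averaging in $p$, and $\nabla^*Y=Y\cdot\nabla U-\operatorname{div}Y$. Fix a smooth $\vartheta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

## 2. Non-explosion and the energy identity

By Hörmander's theorem [Hö], $\partial_t-L$ is hypoelliptic, and so is $L$ plus any smooth function. The closed graph theorem then gives, for solutions of $\partial_tu=Lu$, compact $K'\subset X$ and $\delta>0$,
$$\sup_{K'}|u_t|\le C_{K',\delta}\int_{t-\delta}^{t+\delta}\|u_s\|_{L^1(\mu)}\,ds. \tag{3}$$
The killed process has a smooth transition density solving the backward equation [IK]. Hence, for bounded measurable $\phi$, the function $u_t=P_t\phi$ is a smooth solution on $(0,\infty)\times X$. This is immediate for compactly supported $\phi$, and follows in general by truncation and (3). If $\phi$ is also continuous, then $u_t\to\phi$ pointwise as $t\to0$.

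**Lemma 4.** *Under (F), the process does not explode and $\mu$ is invariant. For bounded continuous $\phi$ and $u_t=P_t\phi$,*
$$\|u_t\|^2+2\gamma\int_s^t\|\nabla_pu_\tau\|^2d\tau=\|u_s\|^2\qquad(0\le s\le t). \tag{4}$$

*Proof.* Let $\chi_m=\vartheta(|H|/m)\zeta(q)$ with $\zeta\in C_c^\infty(O;[0,1])$. Then $\chi_m\in C_c^\infty(X)$ and $|\nabla_p\chi_m|\le C|p|/m$. Since $AH=0$,
$$\int|A\chi_m|\,d\mu\le Ce^{2m}\int(2m-U)_+^{(n+1)/2}|\nabla\zeta|\,dq.$$
Choosing $\zeta$ for each $m$ by (F), and passing to a subsequence, we get
$$\chi_m\to1\ \text{a.e.},\qquad\|A\chi_m\|_{L^1(\mu)}\to0,\qquad\|\nabla_p\chi_m\|\to0. \tag{5}$$
For $\xi\in C_c^1(X)$ and $t>0$, integration by parts gives
$$\frac d{dt}\int\xi u^2d\mu=-\int u^2A\xi\,d\mu-2\gamma\int\xi|\nabla_pu|^2d\mu-2\gamma\int u\,\nabla_p\xi\cdot\nabla_pu\,d\mu. \tag{6}$$
Take $\xi=\chi_m^2$. Since $u$ is bounded, Young's inequality and Fatou's lemma show that $\int_0^t\|\nabla_pu\|^2<\infty$. Letting $m\to\infty$ then gives (4).

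The same argument applies to the bounded solution $1-P_t1$, whose initial value is $0$. This solution therefore vanishes almost everywhere, hence everywhere by continuity. So there is no explosion.

Finally,
$$\int\chi_m(u_t-\phi)\,d\mu=-\int_0^t\!\!\int(uA\chi_m+\gamma\nabla_p\chi_m\cdot\nabla_pu)\,d\mu\,d\tau\to0,$$
which proves invariance. ∎

## 3. Proof of Theorem 1(a)

We first construct a corrector for the compact region. Let $L_0^2$ denote the mean-zero functions in $L^2(\nu)$.

**Lemma 5.** *Let $K\subset O$ be compact and $\Lambda,\delta>0$. There is a linear map $B$ from distributions on $O$ to vector fields supported in a fixed compact subset of $O$ such that, for $g\in L_0^2$ and $j\in L^2(\nu;\mathbb R^n)$,*
$$\|Bg\|+\|\nabla Bg\|\le C\|g\|,\qquad\|B\nabla^*j\|\le C\|j\|,$$
$$\langle g,\nabla^*Bg\rangle\ge\Lambda\int_Kg^2d\nu-\delta\|g\|^2.$$

*Proof.* Let $\varrho$ be the density of $\nu$, and choose $z\in C_c^\infty(O)$ with $z^2\ge\varrho$ on $K$. Using the Laplacian of $\mathbb R^n$, put
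$$B_0g=\varrho^{-1}z\nabla(1-\Delta)^{-1}(zg).$$
The first two bounds hold for $B_0$, because $\nabla(1-\Delta)^{-1}$ maps $L^2$ to $H^1$ and $H^{-1}$ to $L^2$. Moreover,
$$\langle g,\nabla^*B_0g\rangle=\int z^2g^2dq-\langle g,\mathcal Kg\rangle,\qquad\mathcal Kg=\varrho^{-1}(z+\nabla z\cdot\nabla)(1-\Delta)^{-1}(zg).$$
The operator $\mathcal K$ is compact on $L^2(\nu)$ by Rellich's theorem.

Since $O$ is connected, $\{\nabla^*Y:Y\in C_c^\infty(O;\mathbb R^n)\}$ is dense in $L_0^2$. It therefore contains an orthonormal basis $e_k=\nabla^*Y_k$ of $L^2_0$. By compactness, there are $m$ and $C'$ such that
$$|\langle g,\mathcal Kg\rangle|\le\frac\delta\Lambda\|g\|^2+C'\sum_{k\le m}\langle g,e_k\rangle^2\qquad(g\in L_0^2).$$
Set $Bg=\Lambda\bigl(B_0g+C'\sum_{k\le m}\langle g,e_k\rangle Y_k\bigr)$. The added terms satisfy the second bound because $\langle\nabla^*j,e_k\rangle=\langle j,\nabla e_k\rangle$. ∎

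By density it suffices to prove (a) for bounded continuous $\phi$ with $\mu\phi=0$. Put $u=P_t\phi$, $g=\Pi u\in L_0^2$ and $D=\|\nabla_pu\|$. The constants in this section do not depend on $\gamma$.

The Gaussian Poincaré inequality and the standard Gaussian bound $\||p|f\|^2\le2n\|f\|^2+4\|\nabla_pf\|^2$ give
$$\|u-g\|\le D,\qquad\|(1+|p|)(u-g)\|\le CD. \tag{7}$$

**Step 1: the virial multiplier.** Let $w=\min(G\cdot\nabla U,\ c+\operatorname{tr}S)$. By (V), $w$ is bounded and $w-\operatorname{tr}S=c$ outside $K$. For $R>0$ put
$$\psi=R\arctan(p\cdot G/R),\qquad\omega=\bigl(1+(p\cdot G/R)^2\bigr)^{-1}.$$
Both $\psi$ and $\nabla_p\psi$ are bounded, and
$$-A\psi=\omega\,\bigl(G\cdot\nabla U-p\cdot(\nabla G)p\bigr)\ \ge\ a:=\omega\,(w-p\cdot Sp).$$
We have $|a|\le C(1+|p|^2)$ and $0\le1-\omega\le C|p|^2/R^2$. Thus $\Pi a\to w-\operatorname{tr}S$ uniformly as $R\to\infty$. Fix $R$ and $\Lambda$ so that $\Pi a\ge c/2-\Lambda1_K$.

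Expanding $u=g+(u-g)$ and using (7),
$$\int au^2d\mu\ge\frac c2\|g\|^2-\Lambda\int_Kg^2d\nu-C(\|g\|D+D^2).$$
Apply (6) with $\xi=\chi_m\psi$, use $-A\psi\ge a$, and pass to the limit by (5). In the time-integrated sense this gives
$$\frac d{dt}\int\psi u^2d\mu\ge\frac c2\|g\|^2-\Lambda\int_Kg^2d\nu-C(1+\gamma)(\|g\|D+D^2). \tag{8}$$

**Step 2: the compact region.** Let $j=\Pi(pu)$ and $\sigma=\Pi((p\otimes p-\mathrm{Id})u)$. These are continuous in $t$ with values in $L^2(\nu)$, and $\|j\|+\|\sigma\|\le CD$. Testing the equation against compactly supported functions of $q$, and against $p\cdot Y(q)$ with $Y$ compactly supported, gives
$$\partial_tg=-\nabla^*j,\qquad\frac d{dt}\langle j,Y\rangle=\langle g,\nabla^*Y\rangle-\langle\sigma,\nabla Y\rangle-\gamma\langle j,Y\rangle .$$
Take $B$ from Lemma 5 with $\delta=c/4$. Then $Bg$ is continuous in $H^1$ and continuously differentiable in $L^2$. The product rule therefore applies, and
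$$\begin{aligned}\frac d{dt}\langle j,Bg\rangle&=\langle g,\nabla^*Bg\rangle-\langle\sigma,\nabla Bg\rangle-\gamma\langle j,Bg\rangle-\langle j,B\nabla^*j\rangle\\&\ge\Lambda\int_Kg^2d\nu-\frac c4\|g\|^2-C(1+\gamma)(\|g\|D+D^2).\end{aligned}\tag{9}$$

**Step 3: conclusion.** Let $J=\int\psi u^2d\mu+\langle j,Bg\rangle$. Add (8) and (9), and use Young's inequality and $\|u\|^2\le\|g\|^2+D^2$. For some $C_1$ this yields
$$|J|\le C_1\|u\|^2,\qquad J'\ge\frac c8\|u\|^2-C_1(1+\gamma)^2D^2.$$
Put $\varepsilon=2\gamma/(C_1(1+\gamma)^2)$ and $\mathcal E=\|u\|^2-\varepsilon J$. Since $\varepsilon C_1\le1/2$, we have $\frac12\|u\|^2\le\mathcal E\le\frac32\|u\|^2$. By (4),
$$\mathcal E(t)-\mathcal E(s)\le-\frac{c\varepsilon}{12}\int_s^t\mathcal E\qquad(s\le t).$$
As $\mathcal E$ is continuous, $\|u_t\|\le\sqrt3\,e^{-c\varepsilon t/24}\|\phi\|$. Finally, $\varepsilon\ge\min(\gamma,\gamma^{-1})/(2C_1)$. ∎

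## 4. Weighted total variation

From now on constants may depend on $\gamma$. For $0\le k\in C_c^\infty(X)$ define
$$Q_t\phi(x)=\mathbb E_x\bigl[e^{-\int_0^tk(x_s)ds}\phi(x_t)\bigr].$$
The next lemma transfers the $L^2$ rate to $\rho_W$. It uses a form of the classical first-entrance and last-exit decompositions.

**Lemma 6.** *Let $W\in C^2(X)\cap L^1(\mu)$ satisfy $\inf W>0$ and $LW\le-\eta_1W$ outside a compact set. Then (1) holds whenever $0<\eta\le\lambda$ and $\eta<\eta_1$.*

*Proof.* Choose $k$ with $LW\le(k-\eta_1)W$. Itô's formula and Fatou's lemma give $Q_tW\le e^{-\eta_1t}W$. In particular $P_tW<\infty$. We claim that
$$|P_t\phi-\mu\phi|\le Ce^{-\eta t}W\qquad\text{whenever }|\phi|\le W. \tag{10}$$
By truncation we may assume that $\phi$ is bounded. Duhamel's formulas are
$$P_t=Q_t+\int_0^tP_s\,k\,Q_{t-s}\,ds=Q_t+\int_0^tQ_s\,k\,P_{t-s}\,ds.$$
By (3) and part (a), $\sup_{\operatorname{supp}k}|P_sf-\mu f|\le Ce^{-\lambda s}\|f\|_\infty$ for all bounded $f$ and $s\ge0$. Apply the first formula to $\phi$ and subtract its $\mu$-mean. This gives
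$$\sup_{\operatorname{supp}k}|P_t\phi-\mu\phi|\le Ce^{-\eta_1t}+C\int_0^te^{-\lambda s}e^{-\eta_1(t-s)}ds\le Ce^{-\eta t}.$$
The second formula, applied to $\phi-\mu\phi$, now gives
$$|P_t\phi-\mu\phi|\le CW\Bigl(e^{-\eta_1t}+\int_0^te^{-\eta_1s}e^{-\eta(t-s)}ds\Bigr),$$
which proves (10). Since $(\pi P_t-\mu)\phi=(\pi-\mu)(P_t\phi-\mu\phi)$, estimate (1) follows. ∎

### Proof of Theorem 1(b)

**Construction of $W$.** Since $|Q_{t+1}f|\le Q_1P_t|f|$, part (a) gives
$$\|Q_{t+1}\|_{L^2\to L^2}\le\|Q_11\|+2e^{-\lambda t}.$$
Choose $t$ with $3e^{-\lambda t}\le e^{-3\lambda(t+1)/4}$. Then choose $k$ large on a large compact set, so that $\|Q_11\|\le e^{-\lambda t}$. It follows that $\|Q_s\|_{L^2\to L^2}\le Ce^{-3\lambda s/4}$ for all $s$. Interpolating with the contractions on $L^1$ and $L^\infty$,
$$\|Q_s\|_{L^r\to L^r}\le C\exp\bigl(-\tfrac32\lambda s\min(1/r,1-1/r)\bigr).$$

Let $\eta_1=\frac54\lambda\min(b,1-b)$ and $F=1+e^{bH}$. The integral $\mathcal R=\int_0^\infty e^{\eta_1s}Q_sF\,ds$ converges in $L^r(\mu)$ for all $r\in(1,1/b)$ close enough to $1/b$. It is nonnegative and solves
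$$(L-k+\eta_1)\mathcal R=-F$$
in distributions. By hypoellipticity it has a smooth version, which we use.

We have $LF=\gamma b\,(n-(1-b)|p|^2)e^{bH}\le\gamma nF$. Hence $W=F+(\gamma n+\eta_1)\mathcal R$ satisfies $LW\le(k-\eta_1)W$, and Lemma 6 gives (1). In particular $P_t(x,\cdot)\to\mu$ in total variation for every $x$, so $\mu$ is the only invariant probability measure.

**The upper bound on $W$.** We use the following local estimate [GM, Proposition 12]. Let $f\ge0$ be smooth, and suppose that
$$\partial_tf+w\cdot\nabla_yf\le\gamma\Delta_wf+\beta\cdot\nabla_wf+h$$
on $\mathcal Q=(-1,0]\times B_1\times B_1$, with $\beta$ and $h$ bounded. Then
$$f(0,0,0)\le C\bigl(\|f\|_{L^r(\mathcal Q)}+\|h\|_\infty\bigr),$$
where $C$ depends only on $n,\gamma,r$ and a bound for $|\beta|$.

Fix $x=(q,p)$ and $\Gamma>\Gamma(x)$, and let $s=1/(2\Gamma)$. The function $v(t,\cdot)=e^{-\eta_1t}\mathcal R$ satisfies $\partial_tv-Lv\le e^{-\eta_1t}F$. Put
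$$f(t,y,w)=v(s^2t,q',p'),\qquad q'=q-s^2tp-s^3y,\qquad p'=p+sw.$$
On $\mathcal Q$ we have $|q'-q|\le s$ and $|H(q',p')-H(x)|\le2$. The function $f$ satisfies the differential inequality above with
$$\beta=-s(\nabla U(q')+\gamma p'),\qquad|\beta|\le1+\gamma,\qquad h=CF(x).$$
Changing variables gives $\|f\|_{L^r(\mathcal Q)}^r\le Cs^{-4n}e^{H(x)}\|\mathcal R\|_{L^r(\mu)}^r$. Therefore
$$\mathcal R(x)\le C_r\bigl(\Gamma^{4n}e^{H(x)/r}+F(x)\bigr).$$
Choose $r$ as above with $b<1/r\le b'$, and let $\Gamma\downarrow\Gamma(x)$. ∎

### Proof of Theorem 1(c)

Take $G$ from (V+), with $M$ to be chosen. Put
$$\psi=\arctan(p\cdot G),\qquad\varepsilon=\min\bigl(1,\tfrac12\gamma b(1-b)\bigr),\qquad W_b=e^{bH+\varepsilon\psi}.$$
The quantities $|\nabla_p\psi|$, $|\Delta_p\psi|$ and $|p\cdot\nabla_p\psi|$ are at most $1$. Using $\nabla G\le\mathrm{Id}$, we obtain
$$\frac{LW_b}{W_b}\le C-\frac12\gamma b(1-b)|p|^2-\frac{\varepsilon\,G\cdot\nabla U}{1+(p\cdot G)^2},$$
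with $C$ independent of $M$.

For $q$ outside a compact set, the last fraction is at least $\varepsilon M/(1+|p|^2)$. For large $M$ the right side is then at most $-3\lambda$ for all $p$. For $q$ in that compact set, it is at most $-3\lambda$ when $|p|$ is large. Lemma 6 applies with $\eta=\lambda$. Since $W_b/e^{bH}$ is bounded above and below, the first claim follows.

For the endpoint, take $b_m\uparrow1$, so that $LW_{b_m}\le-3\lambda W_{b_m}+K_m$ for some constants $K_m\ge0$. Choose $c_m>0$ so small that $W=\sum_mc_mW_{b_m}$ converges in $C^2_{\rm loc}$ and
$$\sum_mc_m\bigl(K_m+\mu W_{b_m}+\sup(W_{b_m}e^{-H})\bigr)<\infty.$$
Then $c_mW_{b_m}\le W\le Ce^H$ for every $m$, so $W=e^{(1+o(1))H}$. Also $LW\le-3\lambda W+C$, which is at most $-2\lambda W$ outside a compact set. Apply Lemma 6 again. ∎

## 5. Proof of Theorem 2

Write $x_{ij}=q_i-q_j$, $r_{ij}=|x_{ij}|$ and $U_{\rm int}=\sum_{i<j}\Phi_{ij}(x_{ij})$. Sums over $I$ run over sets with $|I|\ge2$, and $\sum_{ij\in I}$ runs over pairs $i<j$ in $I$.

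By (2), we can choose real numbers $\alpha_{ij}<a_{ij}$, positive if all $a_{ij}$ are positive, and $\tau\in(0,1)$ such that
$$\alpha(I)+d(|I|-1)\ge2\tau,\qquad\text{where }\alpha(I)=\sum_{ij\in I}\alpha_{ij}. \tag{11}$$
Put $h_{ij}=-x_{ij}\cdot\nabla\Phi_{ij}(x_{ij})-\alpha_{ij}$. There is $r_0\in(0,1]$ such that $h_{ij}\ge0$ whenever $r_{ij}\le r_0$.

### Integrability and (F)

Integrating the hypotheses along rays gives, for some $c>0$,
$$e^{-U}\le Ce^{-2c|q|}\prod_{i<j}r_{ij}^{\alpha_{ij}}.$$
We use the standard decomposition into Hepp sectors. Fix an ordering of the distances $r_{ij}$. Run through the pairs in increasing order, and keep each pair that joins two different components of the graph kept so far. This produces a spanning tree with edge lengths $t_1\le\dots\le t_{N-1}$. If $i$ and $j$ first become connected at step $m$, then $t_m\le r_{ij}\le Nt_m$.

Use $q_1$ and the edge vectors as coordinates. The integral of $e^{-U+c|q|}$ over the sector is at most
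$$C\int_{0<t_1\le\dots\le t_{N-1}}e^{-c't_{N-1}}\prod_mt_m^{\beta_m-1}\,dt,$$
where $\beta_m$ is $d$ plus the sum of $\alpha_{ij}$ over the pairs first connected at step $m$. The partial sum $\beta_1+\dots+\beta_m$ is the sum of $\alpha(I)+d(|I|-1)$ over the nontrivial components $I$ after step $m$. It is positive by (11). Integrating successively in $t_1,t_2,\dots$ proves
$$\int_Oe^{-U+c|q|}dq<\infty. \tag{12}$$

Conversely, suppose that $d\ge2$, $\Phi_{ij}=-a_{ij}\log|x|$, and (2) fails for some $I$. Integrate over configurations in which $I$ has small radius $\rho$ and the other particles stay separated in a bounded set. This gives a factor $\int_0\rho^{\sum_{ij\in I}a_{ij}+d(|I|-1)-1}d\rho=\infty$, which proves the last assertion of the theorem.

If every $\Phi_{ij}\to+\infty$ at $0$, then $U$ is proper and (F) holds. This covers $d=1$, and also the case where all $a_{ij}>0$.

For $d\ge2$ in general, let $\zeta_\delta=\vartheta(\delta|q|)\prod_{i<j}(1-\vartheta(r_{ij}/\delta))$. Since $(E-U)_+^{(n+1)/2}\le C_Ee^{-U/3}$, Hölder's inequality and (12) bound the integral in (F) by
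$$C\Bigl(\int e^{-c|q|/2}|\nabla\zeta_\delta|^{3/2}dq\Bigr)^{2/3}\le C\bigl(\delta^{3/2}+\delta^{d-3/2}\bigr)^{2/3}.$$
This tends to $0$ with $\delta$, so (F) holds.

### A vector field adapted to clusters

The following field acts on each small cluster as an exact dilation. For this reason only the radial derivatives of the $\Phi_{ij}$ near $0$ enter.

**Lemma 7.** *Let $\varepsilon\in(0,1)$ and $M\ge1$. There are $\delta>0$, a smooth vector field $Z$ on $\mathbb R^n$ with bounded derivative, and bounded functions $\varphi_I\ge0$ such that:*

1. *$|Z|\le\varepsilon$ and $\nabla Z\le\varepsilon\,\mathrm{Id}$;*
2. *$-\operatorname{div}Z\ge\sum_I\varphi_I\,(d(|I|-1)-\tau)-\varepsilon$;*
3. *$Z\cdot\nabla U_{\rm int}\ge\sum_I\varphi_I\sum_{ij\in I}(\alpha_{ij}+h_{ij})-\varepsilon$ on $O$, and $h_{ij}\ge0$ for $i,j\in I$ wherever $\varphi_I>0$;*
4. *if $r_{ij}<\delta$, then $\varphi_I\ge M$ for some $I\supset\{i,j\}$.*

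*Proof.* Let $\bar q_I$ be the centre of mass of $I$. Let $y_I\in\mathbb R^n$ have components $q_i-\bar q_I$ for $i\in I$ and $0$ otherwise, and put $\rho_I=|y_I|$. The map $q\mapsto y_I$ is an orthogonal projection of rank $d(|I|-1)$.

For $|I|=k$, with parameters $0<\delta_k\le\ell_k\le r_0/4$ and $\kappa_k>0$, define
$$\omega_I=\vartheta\Bigl(\frac{\rho_I}{\ell_k}\Bigr)\prod_{m\notin I}\Bigl(1-\vartheta\Bigl(\frac{|q_m-\bar q_I|}{4\ell_k}\Bigr)\Bigr),\qquad f_k(\rho)=(\rho^2+\delta_k^2)^{-\tau/2},$$
$$\varphi_I=\kappa_k\,\omega_If_k(\rho_I),\qquad Z_I=-\varphi_Iy_I.$$
On the support of $\omega_I$ we have $\rho_If_k(\rho_I)\le1$. There, distances within $I$ are at most $r_0$, and distances from $I$ to its complement are at least $2\ell_k$.

Since $-\tau f_k\le\rho f_k'\le0$, the Jacobian of $f_k(\rho_I)y_I$ is positive semidefinite, with trace at least $(d(k-1)-\tau)f_k$. Hence there is a constant $C(\ell_k)$, **independent of $\delta_k$ and $\kappa_k$**, such that with $e_k=C(\ell_k)\kappa_k$,
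$$|Z_I|\le e_k,\qquad\nabla Z_I\le e_k\,\mathrm{Id},\qquad-\operatorname{div}Z_I\ge\varphi_I(d(k-1)-\tau)-e_k,$$
$$Z_I\cdot\nabla U_{\rm int}\ge\varphi_I\sum_{ij\in I}(\alpha_{ij}+h_{ij})-e_k.$$
The last line uses two facts. For $i,j\in I$ we have $(Z_I)_i-(Z_I)_j=-\varphi_Ix_{ij}$. For pairs with exactly one index in $I$, the force is bounded because the distance is at least $2\ell_k$.

Choose the parameters for $k=N,N-1,\dots,2$ in turn, starting from $\ell_N=r_0/4$. Given $\ell_k$, choose $\kappa_k$ with $e_k\le2^{-N}\varepsilon$. Then choose $\delta_k\le\ell_k$ with $\kappa_k(2\delta_k^2)^{-\tau/2}\ge M$, and put $\ell_{k-1}=\delta_k/10$. The field $Z=\sum_IZ_I$ satisfies properties 1–3.

For property 4, let $\delta=\delta_2$ and suppose $r_{ij}<\delta$. Choose $I\supset\{i,j\}$ maximal subject to $\rho_I<\delta_{|I|}$, and let $k=|I|$. For $m\notin I$,
$$10\ell_k=\delta_{k+1}\le\rho_{I\cup\{m\}}\le\rho_I+|q_m-\bar q_I|.$$
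Thus $|q_m-\bar q_I|\ge9\ell_k$. It follows that $\omega_I=1$ and $\varphi_I\ge M$. ∎

### Verification of (V) and (V+)

Let $\varepsilon=\min(c_V,1)/4$. Let $Z^0$ be the field of Lemma 7 for $M=1$, with radius $\delta^0$. Let $Z,\varphi_I,\delta$ be given by the lemma for a large $M$. Put
$$Y=q+Z^0+Z,\qquad G=Y/\langle q\rangle,\qquad\Theta=\sum_iq_i\cdot\nabla V(q_i),$$
where $\langle q\rangle=(1+|q|^2)^{1/2}$. The constants below do not depend on $M$.

The hypothesis on $V$ gives $\Theta\ge c_V|q|-C$ and $\sum_iY_i\cdot\nabla V(q_i)\ge\Theta/2-C$.

Next, $q\cdot\nabla U_{\rm int}=-\sum_{i<j}(\alpha_{ij}+h_{ij})$. If $r_{ij}<\delta^0$, the term $-h_{ij}$ is compensated by $Z^0\cdot\nabla U_{\rm int}$, by properties 3 and 4. If $r_{ij}\ge\delta^0$, then $|h_{ij}|\le C+o(|q|)$, because $\nabla\Phi_{ij}\to0$ at infinity. Hence $(q+Z^0)\cdot\nabla U_{\rm int}\ge-\Theta/4-C$. Adding property 3 for $Z$,
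$$\langle q\rangle\,G\cdot\nabla U\ge\Theta/4-C+\sum_I\varphi_I\alpha(I). \tag{13}$$

Also $|G|\le C$ and $\langle q\rangle\nabla G=\nabla Z+O(1)$. Property 2 and (11) therefore give
$$\langle q\rangle\,(G\cdot\nabla U-\operatorname{div}G)\ge\frac{c_V}4|q|-C+\tau M\,1_{\{\min r_{ij}<\delta\}}.$$
For large $M$ and $R$, the right side is at least a positive multiple of $\langle q\rangle$ outside the compact set $\{|q|\le R,\ \min r_{ij}\ge\delta\}$. This proves (V), with $S$ the symmetric part of $\nabla G$.

Under the additional hypotheses, $\Theta/|q|\to\infty$ and $\alpha(I)\ge\min\alpha_{ij}>0$. Given $M'$, (13) shows that $G\cdot\nabla U\ge M'$ for $|q|\ge R$, with $R$ independent of $M$. For large $M$ the same holds when $|q|\le R$ and $\min r_{ij}<\delta$. Since $|G|\le C$ and $\nabla G\le C\,\mathrm{Id}$ uniformly in $M$, dividing $G$ by $C$ proves (V+). ∎

## 6. Proof of Theorem 3

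**(i)** Let $\alpha:\mathbb R\to[0,1]$ be smooth, zero below $R$ and equal to $1$ near $+\infty$, with $|\alpha'|\le1/(2M)$. Following [HM], put $G=M\alpha(U)\nabla U/|\nabla U|^2$. Then $G\cdot\nabla U=M$ outside a compact set, and
$$|G|\le\frac{M\alpha(U)}{|\nabla U|},\qquad\|\nabla G\|\le\frac12+M\alpha(U)\frac{\|\nabla^2U\|}{|\nabla U|^2}.$$
Both are at most $1$ when $R$ is large.

**(ii)** Condition (V) implies exponential decay by Theorem 1. Exponential decay implies the Poincaré inequality by Proposition 8(i) below. It remains to derive (V) from the Poincaré inequality.

Fix a nonzero $k\in C_c^\infty(O)$ with $k\ge0$. The Poincaré inequality implies that the Friedrichs extension of $\nabla^*\nabla+k$ is bounded below by some $2c>0$. The function $\Psi=(\nabla^*\nabla+k-c)^{-1}k$ is smooth and nonnegative, and it is positive by the strong maximum principle. Outside $\operatorname{supp}k$, the function $w=\log\Psi$ satisfies
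$$\nabla^*\nabla w=c+|\nabla w|^2.$$

For $M\ge1$ put
$$s=|\nabla U|,\qquad\ell=(M^2+s^2)^{-1/2},\qquad h=(1+s^2)\ell^2\in(0,1].$$
Then $|\nabla\ell|\le\ell^2\|\nabla^2U\|\le C_2h$, with $C_2\ge1$ independent of $M$.

Along any segment from $q$ of length at most $\ell(q)/(2C_2)$, the function $\ell$ stays within a factor $2$ of $\ell(q)$, and $U$ changes by at most $1$. By properness, the ball of this radius lies in $O$. For $q$ outside a compact set it also avoids $\operatorname{supp}k$. After rescaling this ball to unit size, the equation $\Delta\Psi-\nabla U\cdot\nabla\Psi+c\Psi=0$ has coefficients bounded in $C^1$, uniformly in $q$. The interior Harnack and Schauder estimates give $\ell|\nabla w|+\ell^2\|\nabla^2w\|\le C$.

Thus $G_1=\ell^2\nabla w$ and its derivative are bounded. Outside $\operatorname{supp}k$,
$$\nabla^*G_1=\ell^2(c+|\nabla w|^2)-2\ell\nabla\ell\cdot\nabla w\ \ge\ c\ell^2-C_2^2h^2.$$

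Choose $\sigma\in(0,1]$ with $2c_1:=1-(n+\sigma)\kappa>0$. Let $G_2=f(s)\nabla U$, where $f=h^{\sigma/2}\ell^2$. We have $-2\le sf'/f\le\sigma$. So $G_2$ and its derivative are bounded, and with $e=\nabla U/s$,
$$|\operatorname{div}G_2|=f\,\Bigl|\operatorname{tr}\Bigl[\Bigl(\mathrm{Id}+\frac{sf'}f\,e\otimes e\Bigr)\nabla^2U\Bigr]\Bigr|\le(n+\sigma)f\,\|\nabla^2U\|.$$
It follows that
$$\nabla^*G_2\ge f\,\bigl(2c_1(1+s^2)-C_3\bigr)\ge c_1h^{1+\sigma/2}-C_4M^{-\sigma}\ell^2,$$
with $C_3,C_4$ independent of $M$. The last step uses that $h\le C_3/(c_1M^2)$ wherever $c_1(1+s^2)<C_3$.

Let $G=G_1+c_1^{-1}(C_2^2+1)G_2$. For large $M$, outside $\operatorname{supp}k$,
$$\nabla^*G\ge\frac c2\ell^2+h^{1+\sigma/2}.$$
This has a positive lower bound, since $\ell^2\ge1/(2M^2)$ for $s\le M$ and $h\ge1/2$ for $s\ge M$. So (V) holds with $S$ the symmetric part of $\nabla G$. ∎

## 7. Sharpness

**Proposition 8.** *Assume (F).*

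*(i) Suppose that $\|P_t-\mu\|_{L^2\to L^2}\to0$ for some $\gamma$. Then $\nu$ satisfies a Poincaré inequality. Moreover, there is a bounded measurable $G$ with $G\cdot\nabla U-\operatorname{div}G=1$ in distributions outside a compact set.*

*(ii) There is a smooth proper $U$ on $\mathbb R$ for which such a $G$ exists and is smooth, but exponential decay in $L^2(\mu)$ fails for every $\gamma$.*

*(iii) Any rate $\lambda$ for which Theorem 1(a) holds satisfies $\lambda\le C(U)\min(\gamma,\gamma^{-1})$.*

*Proof.* (i) Choose $t$ with $\|P_t-\mu\|_{L^2\to L^2}\le1/2$. For the stationary process and Borel $E\subset O$,
$$\mathbb E|1_E(q_t)-1_E(q_0)|=2\langle1_E,(1-P_t)1_E\rangle\ge\nu(E)(1-\nu(E)).$$
Integrating over the level sets of a bounded Lipschitz function $f$ gives
$$\tfrac12\|f-\nu f\|_{L^1(\nu)}\le\mathbb E|f(q_t)-f(q_0)|\le t\int|p\cdot\nabla f|\,d\mu\le t\,\|\nabla f\|_{L^1(\nu)}.$$
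By Cheeger's inequality, this implies the Poincaré inequality.

Let $\phi$ be bounded, of $\nu$-mean zero, and equal to $1$ outside a compact set. The functional $\nabla f\mapsto\int f\phi\,d\nu$, for $f\in C_c^\infty(O)$, is bounded in the $L^1(\nu)$ norm. By the Hahn–Banach theorem it is represented by some $G\in L^\infty$, and then $\nabla^*G=\phi$.

For the other two parts, note that a bound $\|P_t-\mu\|_{L^2\to L^2}\le C_0e^{-\lambda t}$ implies
$$\|f-\mu f\|\le(C_0/\lambda)\|Lf\| \tag{14}$$
for smooth $f$ with $f,Lf,\nabla_pf\in L^2(\mu)$. Indeed, Itô's formula gives $\mu(Lf)=0$ and $f-\mu f=-\int_0^\infty P_tLf\,dt$.

(ii) Let $w_k=e^{-2k}$ and
$$U(q)=q^2-\sum_{k\ge2}k\,\vartheta(2|q-k|/w_k).$$
Put $G(q)=e^{U(q)}\int_q^\infty e^{-U}$ for $q\ge1$ and $G(q)=-e^{U(q)}\int_{-\infty}^qe^{-U}$ for $q\le-1$, and extend smoothly. Then $GU'-G'=1$ for $|q|\ge1$. The field $G$ is bounded because $U\le q^2$ and $\sum_kw_ke^k<\infty$.

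The functions $f_k=\vartheta(H-k^2+4)\,1_{\{|q-k|<w_k\}}$ lie in $C_c^\infty(X)$, because $H\ge k^2-1$ when $|q-k|=w_k$. They satisfy $Af_k=0$. On the support of $Lf_k$ we have $H\ge k^2-3$ and $p^2\le2k$. Hence, for large $k$,
$$\|Lf_k\|^2\le C\gamma^2k^{5/2}w_ke^{-k^2},\qquad\|f_k-\mu f_k\|^2\ge c\,w_ke^{k-k^2}.$$
This contradicts (14).

(iii) We use the usual test functions in (14). For $\gamma\le1$, take a nonconstant $f=\theta(H)$ with $\theta\in C_c^\infty(\mathbb R)$. Then $\|Lf\|\le C\gamma$.

For $\gamma\ge1$, take $f=\theta(q)+\gamma^{-1}p\cdot\nabla\theta(q)$ with $0\ne\theta\in C_c^\infty(O)$. Then $Lf=\gamma^{-1}A(p\cdot\nabla\theta)$, while $\|f-\mu f\|\ge\|\theta-\nu\theta\|>0$. ∎
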